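# The threshold for adversarially robust reconstruction on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bit is broadcast down a $d$-ary tree with correlation $\theta$ on each edge. An adversary sees all the leaves and may rewrite a random $\rho$-fraction of them. Hopkins and Li (COLT 2024) asked whether, for small enough $\rho$, the root can still be inferred whenever $d\theta^2>1$, the Kesten–Stigum condition. We show that the answer is no for every $d\ge2$. For large $d$ the transition occurs at
$$d\theta^2=\ln(2d/\pi)+o(1).$$
Below this point, an arbitrarily small $\rho$ lets the adversary erase all information about the root. Above it, for small constant $\rho$, the uncorrupted posterior can be recovered with vanishing error. We also find the largest tolerable corruption rate on both sides, to leading order. Recursive majority attains the threshold, and belief propagation does not.

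## 1. Introduction

### 1.1 The model

Fix $d\ge2$ and $\theta\in(0,1)$. The root of the $d$-ary tree has a uniform spin $\sigma_0\in\{\pm1\}$. Each child independently copies its parent with probability $(1+\theta)/2$ and takes the opposite spin otherwise. Let $L_t$ be level $t$, let $\sigma_t\in\{\pm1\}^{L_t}$ be its spins, and let $P_t^\pm$ be the law of $\sigma_t$ given $\sigma_0=\pm1$. Put
$$M_t(x)=\mathbb E[\sigma_0\mid\sigma_t=x],\qquad M_t=M_t(\sigma_t),\qquad v_t=\mathbb E M_t^2 .$$
The function $M_t(\cdot)$ is computed by belief propagation (BP). For $s\le t$ we have $M_t=\mathbb E[M_s\mid\sigma_t]$, so
$$\mathbb E(M_s-M_t)^2=v_s-v_t. \tag{1}$$
Thus $v_t$ decreases to a limit $v_\infty$. It is classical that $v_\infty>0$ if and only if $d\theta^2>1$ [KS, BRZ, EKPS].

Let $R\subseteq L_t$ contain each leaf independently with probability $\rho$, independently of the spins. A **semirandom adversary of rate $\rho$** [HL] is a randomized map from $(\sigma_t,R)$ to a string $Y$ that agrees with $\sigma_t$ outside $R$. It sees neither the root nor any other internal spin. The estimator sees only $Y$.

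We allow the rate $\rho_t$ to depend on $t$. As $t\to\infty$, the model is

* **erasable** at rate $\rho_t$ if some adversaries make the total variation distance between the laws of $Y$ given $\sigma_0=+1$ and given $\sigma_0=-1$ tend to $0$;
* **inferable** at rate $\rho_t$ if some estimators $f_t$, with values in $[-1,1]$, satisfy $\mathbb E\max_Y|f_t(Y)-M_t|\to0$. The maximum is over all $Y$ that agree with $\sigma_t$ outside $R$.

The total variation distance in the first definition equals $\max_{|f|\le1}\mathbb E[\sigma_0f(Y)]$, while $\mathbb E[\sigma_0M_t]=v_t$. So the two properties exclude each other when $v_\infty>0$.

Call $\theta$ **fragile** if the model is erasable at every constant rate $\rho>0$. Call it **robust** if $v_\infty>0$ and the model is inferable at some constant rate $\rho>0$. Define
$$\theta_-(d)=\sup\{\vartheta:\text{all }\theta<\vartheta\text{ are fragile}\},\qquad 
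\theta_+(d)=\inf\{\vartheta:\text{all }\theta>\vartheta\text{ are robust}\}.$$
Then $d^{-1/2}\le\theta_-(d)\le\theta_+(d)$.

### 1.2 Previous results

Independent random noise at the leaves does not move the threshold $d\theta^2=1$ (Janson and Mossel [JM]). It does not even change the limiting posterior. Mossel, Neeman and Sly [MNS] proved this for large $d\theta^2$, and Yu and Polyanskiy [YP] proved it in general. Lee [Lee] recently treated growing alphabets.

For the semirandom adversary, the best results we know are those of Hopkins and Li [HL]:

* For each $\delta>0$ there is a constant $C$ such that, if $d\theta^2>C\log\frac d{1-\theta}$, then BP has error at most $\delta$ on deep trees for $\rho$ up to a constant multiple of $\theta$.
* Inference is impossible when $\rho$ exceeds a larger constant multiple of $\theta$.

The second result says nothing about small $\rho$. Hopkins and Li posed the following question, which we quote with our notation.

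> Is robustness against a semirandom adversary possible for all $d\theta^2>1$, as in the random-adversary case? Or, does the semirandom adversary shift the information-theoretic phase transition from non-recoverability to recoverability of the root spin away from 1?

The transition was therefore known only to lie between $d\theta^2=1$ and $d\theta^2=O(\log d)$. In the related stochastic block model, both behaviours occur. A monotone adversary shifts the threshold [MPW]. A sufficiently small fraction of arbitrary edge corruptions allows nearly optimal recovery throughout the Kesten–Stigum regime [HHMRS].

### 1.3 New results

**Theorem 1 (the threshold moves for every degree).** For every $d\ge2$,
$$d^{-1/2}<\theta_-(d)\le\theta_+(d)<1 .$$

**Theorem 2 (sharp threshold).** As $d\to\infty$, both $d\,\theta_-(d)^2$ and $d\,\theta_+(d)^2$ equal
$$\ln\frac{2d}{\pi}+O\!\left(\sqrt{\frac{\ln d}{d}}\right).$$

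**Theorem 3 (critical corruption rate).** Fix $a,b>0$. Let $\ell=\sqrt{(\ln d)/d}$ and $\theta=a\ell$. The following hold for all sufficiently large $d$.

1. Let $a>1$. At the constant rate $\rho=b\ell$, the model is inferable if $b<a-1$ and erasable if $b>a-1$.
2. Let $a<1$, and let $n=d^t$ be the number of leaves. At rate $\rho_t=n^{-b}$, the model is inferable if $b>(1-a^2)/2$ and erasable if $b<(1-a^2)/2$.

**Theorem 4 (BP does not attain the threshold).** Fix $c<\ln(\pi/2)$ and let $d\theta^2=\ln d+c$. Let $Y$ be obtained by setting every leaf in $R$ to $+1$. For every sufficiently large $d$ there is $\eta>0$ such that, for every constant $\rho>0$,
$$\limsup_{t\to\infty}\ \mathbb E|M_t(Y)-M_t|\ge\eta .$$

So for $\ln(2/\pi)<c<\ln(\pi/2)$ and large $d$, the posterior can be recovered with vanishing error, but not by running BP on the observed leaves. Section 7 shows that the threshold of Theorem 2 also governs the "spread" adversary of [HL].

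### 1.4 Method

The starting point is an idea of Andoni, Daskalakis, Hassidim and Roch [ADHR], introduced for aligning molecular sequences. They hand every unreliable position to an adversary and reconstruct by recursive majority. Majority is monotone, so the adversary can be replaced by an extreme one that always writes the same value. This restores independence between subtrees. Their analysis needs $d\theta^2>C\log d$.

We apply this idea to both extreme adversaries at once. The gap between the two outputs contracts when the expected number of pivotal children is below one. That happens at $d\theta^2\approx\ln(2d/\pi)$.

The main new ingredient is a matching converse. The pivotal edges of majority form a cut of the hypercube. We build a flow from $P_1^-$ to $P_1^+$ whose congestion asymptotically matches this cut. Congestion is submultiplicative over levels, and a flow of small congestion can be carried out by a semirandom adversary.

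Flows and congestion are familiar from Markov chain mixing [Sin] and discrete transport [Maa]. Recursive majority on trees was studied in [Mos]. Following a rough estimator by BP is an idea of [MNS].

Besides the classical threshold, we use one external theorem.

**Fact [YP, Theorem 1].** Let $m\in(0,1]$. Multiply each spin of level $s$ by an independent random sign of mean $m$. Let $v_s(m)$ be the second moment of the posterior mean of $\sigma_0$ given these noisy spins. Then $v_s(m)\to v_\infty$ as $s\to\infty$.

Their theorem says that the law of the log-likelihood ratio has the same weak limit for every nontrivial symmetric leaf channel. The Fact follows because the posterior mean is a bounded continuous function of that ratio.

## 2. From flows to adversaries

We view an adversary as a Markov kernel $A$, and write $\mu A$ for the law of its output when its input has law $\mu$.

Suppose a procedure uses randomness $\omega$ independent of its input, and changes only coordinates in a set $S(\omega)$. Suppose also that the events $\{i\in S\}$ are independent and have probability at most $\rho$. Then a rate-$\rho$ adversary can implement the procedure. Indeed, we can enlarge $S$ independently to a set with the law of $R$, and the adversary samples $\omega$ from its conditional law given $R$. In particular, adversaries of rates $\rho_1$ and $\rho_2$ compose to one of rate $\rho_1+\rho_2$.

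An edge of the cube $\{\pm1\}^V$ is a pair $e=(i,y)$ with $i\in V$ and $y\in\{\pm1\}^{V\setminus\{i\}}$. Its endpoints $e^\pm$ extend $y$ by putting $\pm1$ in coordinate $i$. A **flow** is a real function $F$ on edges. Its net inflow at $x$, and its **congestion** relative to a positive function $W$, are
$$\partial F(x)=\sum_{i\in V}x_i\,F(i,x_{-i}),\qquad 
\|F\|_W=\max_e\frac{|F(e)|}{\min\{W(e^-),W(e^+)\}}.$$

**Lemma 5 (executing a flow).** Let $(\mu_\tau)_{\tau\in[\tau_0,\tau_1]}$ be a $C^1$ path of strictly positive probability measures on $\{\pm1\}^V$. Suppose that $\frac{d}{d\tau}\mu_\tau=\partial F_\tau$ and $\|F_\tau\|_{\mu_\tau}\le c(\tau)$, where $F_\tau$ and $c(\tau)>0$ are continuous in $\tau$. If $\int c(\tau)\,d\tau\le\rho$, then some rate-$\rho$ adversary $A$ satisfies $\mu_{\tau_0}A=\mu_{\tau_1}$.

*Proof.* Consider the time-inhomogeneous Markov chain with jump rates
$$e^-\to e^+:\ \frac{\max\{F_\tau(e),0\}}{\mu_\tau(e^-)},\qquad 
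e^+\to e^-:\ \frac{\max\{-F_\tau(e),0\}}{\mu_\tau(e^+)}.$$
Under $\mu_\tau$, the net probability current along $e$ is $F_\tau(e)$. So $\mu_\tau$ solves the forward equation. This is a linear ODE with unique solutions, so the chain takes $\mu_{\tau_0}$ to $\mu_{\tau_1}$.

In every state, each coordinate flips at rate at most $c(\tau)$. Give the coordinates independent Poisson clocks of intensity $c(\tau)$. When a clock rings, flip that coordinate with probability equal to its current rate divided by $c(\tau)$. This realizes the chain.

Only coordinates whose clock rings can change. These events are independent of each other and of the input. Each has probability $1-e^{-\int c}\le\rho$. ∎

The next lemma moves a flow down the tree.

**Lemma 6 (lifting a flow).** Let $Q^\pm$ be probability measures on $\{\pm1\}^U$ with $Q^++Q^->0$. Let $J$ be a flow with
$$\partial J=Q^+-Q^-,\qquad \|J\|_{Q^++Q^-}\le\gamma .$$
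Let $Q$ be the kernel that sends $z\in\{\pm1\}^V$ to $\bigotimes_{v\in V}Q^{z_v}$. For every flow $F$ and positive function $W$ on $\{\pm1\}^V$, there is a flow $\widetilde F$ on $\{\pm1\}^{V\times U}$, linear in $F$, with
$$\partial\widetilde F=(\partial F)Q,\qquad \|\widetilde F\|_{WQ}\le\gamma\,\|F\|_W .$$

*Proof.* Write a point of the large cube in blocks, $x=(x_v)_{v\in V}$. An edge $e$ of that cube consists of an edge $e_v$ in one block $v$, together with values $x_w$ of all other blocks. Define
$$\widetilde F(e)=J(e_v)\sum_{y\in\{\pm1\}^{V\setminus\{v\}}}F(v,y)\prod_{w\ne v}Q^{y_w}(x_w).$$
Then
$$\partial\widetilde F(x)=\sum_{v,y}F(v,y)\,\big(Q^+(x_v)-Q^-(x_v)\big)\prod_{w\ne v}Q^{y_w}(x_w)=((\partial F)Q)(x).$$
Let $x$ be either endpoint of $e$. We have $|J(e_v)|\le\gamma(Q^+(x_v)+Q^-(x_v))$. We also have $|F(v,y)|\le\|F\|_W\,W((v,y)^\pm)$ for both signs. Hence
$$|J(e_v)F(v,y)|\le\gamma\|F\|_W\Big(W((v,y)^+)\,Q^+(x_v)+W((v,y)^-)\,Q^-(x_v)\Big).$$
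Multiplying by $\prod_{w\ne v}Q^{y_w}(x_w)$ and summing over $y$ gives $|\widetilde F(e)|\le\gamma\|F\|_W\,(WQ)(x)$. ∎

Put $W_t=P_t^++P_t^-$ and
$$\Gamma_t=\min\{\|F\|_{W_t}:\ \partial F=P_t^+-P_t^-\}.$$
Such flows exist because the cube is connected, so $0<\Gamma_t<\infty$. Lemma 6 with $Q^\pm=P_t^\pm$ and $W=W_s$ gives
$$\Gamma_{s+t}\le\Gamma_s\Gamma_t. \tag{2}$$

Our flows will yield a different adversary for each value of the root. The next lemma removes the need to know the root.

**Lemma 7 (the adversary need not know the root).** Suppose that for each fixed $s$ there are rate-$\rho_t$ adversaries $A^\pm=A^\pm_{s,t}$ on the tree of depth $t-s$ such that
$$\varepsilon_{s,t}:=d_{\rm TV}(P^+_{t-s}A^+,\ P^-_{t-s}A^-)\to0\qquad(t\to\infty).$$
Then the model is erasable at rate $\rho_t$.

*Proof.* The adversary samples $\hat\sigma$ from the conditional law of $\sigma_s$ given $\sigma_t$. For each $v\in L_s$, it then applies $A^{\hat\sigma_v}$ to the leaves below $v$, independently.

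The pair $(\hat\sigma,\sigma_t)$ has the same law as $(\sigma_s,\sigma_t)$. So, given $\hat\sigma$, the output $Y$ has law $\bigotimes_vP_{t-s}^{\hat\sigma_v}A^{\hat\sigma_v}$. This is within total variation distance $d^s\varepsilon_{s,t}$ of a law that does not depend on $\hat\sigma$. Since $\mathbb EM_s(\hat\sigma)=0$, every $f$ with $|f|\le1$ satisfies
$$\mathbb E[M_s(\hat\sigma)f(Y)]\le2d^s\varepsilon_{s,t}.$$
Given $\sigma_t$, the output $Y$ is independent of $\sigma_0$. Using (1),
$$\mathbb E[\sigma_0f(Y)]=\mathbb E[M_tf(Y)]
\le 2d^s\varepsilon_{s,t}+\mathbb E|M_t-M_s(\hat\sigma)|
\le2d^s\varepsilon_{s,t}+\sqrt{v_s-v_\infty}.$$
The right side tends to $0$ if $s=s(t)\to\infty$ slowly enough. ∎

**Proposition 8.** Suppose $\Gamma_L\le\gamma^L$ for some $L\ge1$ and $\gamma<1$. Then the model is erasable at every rate with $\rho_t\gamma^{-t}\to\infty$. In particular, $\theta$ is fragile.

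*Proof.* Fix a depth $h$ and a rate $\rho>0$. Consider the path
$$\mu_\tau=(1-\tau)P_h^-+\tau P_h^+,\qquad \tau\in[\eta,1-\eta],\qquad \eta=\tfrac12e^{-\rho/(2\Gamma_h)}.$$
Its derivative is $\partial F$, where $F$ attains $\Gamma_h$. Since $\mu_\tau\ge\min\{\tau,1-\tau\}W_h$, we may take $c(\tau)=\Gamma_h/\min\{\tau,1-\tau\}$ in Lemma 5. The integral of $c$ is $2\Gamma_h\ln\frac1{2\eta}=\rho$.

So some rate-$\rho$ adversary $A$ takes $\mu_\eta$ to $\mu_{1-\eta}$. These measures are within distance $\eta$ of $P_h^-$ and $P_h^+$, respectively. Therefore
$$d_{\rm TV}(P_h^-A,\ P_h^+)\le2\eta=e^{-\rho/(2\Gamma_h)}.$$
By (2), $\Gamma_h=O(\gamma^h)$. Apply Lemma 7 with $h=t-s$, with $A^-=A$, and with $A^+$ the identity. ∎

## 3. Explicit flows

### 3.1 One level

Put $\beta=\operatorname{artanh}\theta$ and
$$G(d,\theta)=(1-\theta^2)^{-d/2}\int_0^\theta(1+\xi)(1-\xi^2)^{(d-2)/2}\,d\xi .$$
This function is continuous and increasing in $\theta$.

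**Lemma 9.** For $0\le r\le d-1$ with $r\equiv d-1\pmod 2$, let
$$\gamma_r=\frac{\int_0^\theta(1-\xi^2)^{(d-1)/2}\cosh(r\operatorname{artanh}\xi)\,d\xi}{(1-\theta^2)^{d/2}\cosh((r-1)\beta)} .$$
Then $\Gamma_1\le\max_r\gamma_r\le G(d,\theta)$.

*Proof.* Let $\pi_\xi(x)=2^{-d}\prod_j(1+\xi x_j)$, so that $P_1^\pm=\pi_{\pm\theta}$. Define
$$J(i,y)=2^{-d}\int_{-\theta}^{\theta}\prod_{j\ne i}(1+\xi y_j)\,d\xi .$$
By the product rule, $\partial J=\int_{-\theta}^\theta\frac{d}{d\xi}\pi_\xi\,d\xi=P_1^+-P_1^-$.

Write $\alpha=\operatorname{artanh}\xi$, so that $1+\xi y_j=\sqrt{1-\xi^2}\,e^{\alpha y_j}$. With $r=|\sum_jy_j|$, this gives
$$J(i,y)=2^{1-d}\int_0^\theta(1-\xi^2)^{(d-1)/2}\cosh(r\alpha)\,d\xi .$$
In the same way,
$$W_1(x)=2^{1-d}(1-\theta^2)^{d/2}\cosh\Big(\beta\sum_jx_j\Big).$$
At the two endpoints of $(i,y)$, the quantity $|\sum_jx_j|$ takes the values $|r-1|$ and $r+1$. So the congestion of this edge is $\gamma_r$.

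For $0\le\alpha\le\beta$,
$$\cosh(r\alpha)\le e^\alpha\cosh((r-1)\alpha)\le e^\alpha\cosh((r-1)\beta).$$
Since $e^\alpha=(1+\xi)/\sqrt{1-\xi^2}$, we get $\gamma_r\le G(d,\theta)$. ∎

For $d\ge3$, use $1-\xi^2\le e^{-\xi^2}$ and $\int_0^1\xi(1-\xi^2)^{(d-2)/2}d\xi=1/d$ to obtain
$$G(d,\theta)\le(1-\theta^2)^{-d/2}\left(\sqrt{\frac{\pi}{2(d-2)}}+\frac1d\right).$$
Hence, when $d\theta^2=O(\ln d)$,
$$2\ln G(d,\theta)\le d\theta^2-\ln\frac{2d}\pi+O(d^{-1/2}). \tag{3}$$

### 3.2 At the Kesten–Stigum point

**Lemma 10.** For every $d\ge2$ there is $L$ such that $\Gamma_L<1$ for all $\theta$ in a neighbourhood of $d^{-1/2}$.

*Proof.* Each upper bound below is continuous in $\theta$. It therefore suffices to evaluate it at $\theta=d^{-1/2}$.

*Case $d\ge5$.* We have
$$G(d,d^{-1/2})\le\Big(1-\frac1d\Big)^{-d/2}\Big(\frac1{\sqrt d}+\frac1{2d}\Big).$$
Both factors decrease with $d$. At $d=5$ their product is less than $1.75\cdot0.55<1$.

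*Case $d=4$.* At $\theta=1/2$,
$$\gamma_1=\frac{\theta-\theta^3/3}{(1-\theta^2)^2}=\frac{22}{27},\qquad \gamma_3=\frac\theta{1-\theta^2}=\frac23 .$$

*Case $d=3$.* At $\theta=1/\sqrt3$,
$$\gamma_0=\frac{\theta-\theta^3/3}{1-\theta^2}<\gamma_2=\frac{\theta+\theta^3/3}{1-\theta^2}=\frac5{3\sqrt3}<1 .$$

*Case $d=2$.* Here we use four levels. Let $\bar P_t=W_t/2$, so that $P_t^\pm=\bar P_t\cdot(1\pm M_t)$. If $x,x'$ are the leaf spins of the two subtrees of the root, then
$$P_{t+1}^\pm(x,x')=\bar P_t(x)\bar P_t(x')\,(1\pm\theta M_t(x))(1\pm\theta M_t(x')).$$
Taking the difference and the sum,
$$P^+_{t+1}-P^-_{t+1}=\theta\big[(P_t^+-P_t^-)\otimes\bar P_t+\bar P_t\otimes(P_t^+-P_t^-)\big],$$
$$W_{t+1}(x,x')=W_t(x)\bar P_t(x')\,\big(1+\theta^2M_t(x)M_t(x')\big).$$
So $F_0=1$ and $F_{t+1}=\theta(F_t\otimes\bar P_t+\bar P_t\otimes F_t)$ define flows with $\partial F_t=P_t^+-P_t^-$.

Take an edge $e$ of $\{\pm1\}^{L_4}$ and an endpoint $x$ of it. Consider the height-$j$ ancestor of the leaf that $e$ flips. Let $a_j$ be $M_j$ evaluated on the part of $x$ below that ancestor, and let $b_j$ be the same for its sibling. Then
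$$\frac{F_4(e)}{W_4(x)}=\frac{\theta^4}{\prod_{j=0}^3(1+\theta^2a_jb_j)},\qquad 
a_{j+1}=\frac{\theta(a_j+b_j)}{1+\theta^2a_jb_j}.$$
The product of factors $j$ and $j+1$ in the denominator equals
$$1+\theta^2a_jb_j+\theta^3(a_j+b_j)b_{j+1}.$$
This expression is affine in $b_j\in[-1,1]$, so it is smallest at $b_j=\pm1$. There $|a_j+b_j|=1+a_jb_j$. As $|b_{j+1}|\le1$, the expression is at least
$$1-\theta^3-(\theta^2-\theta^3)|a_j|=1-\theta^2+\theta^2(1-\theta)(1-|a_j|).$$
Apply this with $j=0$ and $j=2$. The recursion for $a_j$ gives $|a_2|\le q:=2\theta/(1+\theta^2)<1$. Therefore
$$\Gamma_4\le\frac{\theta^4}{(1-\theta^2)\big(1-\theta^2+\theta^2(1-\theta)(1-q)\big)},$$
which is strictly less than $1$ at $\theta^2=1/2$. ∎

### 3.3 Erasure above the threshold

**Proposition 11.** Let $0<\theta'<\theta$. The model is erasable at every constant rate
$$\rho\ge\frac{\theta-\theta'+\theta\,G(d,\theta')}{1-\theta}.$$

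*Proof.* Let $K_\xi$ be the kernel that generates the next level with correlation $\xi\in[0,\theta]$. Write $p(v)$ for the parent of $v$. For any law $\nu$ on a level, the product rule gives $\frac d{d\xi}\nu K_\xi=\partial F_\xi$, where
$$F_\xi(v,y)=\sum_z\nu(z)\,\frac{z_{p(v)}}2\prod_{w\ne v}\frac{1+\xi z_{p(w)}y_w}2 .$$
Comparing term by term with $\nu K_\xi$ shows that $\|F_\xi\|_{\nu K_\xi}\le1/(1-\theta)$.

For depth $h\ge2$, move $P_h^\pm$ along two paths in turn.

1. Follow $P_{h-1}^\pm K_\xi$ as $\xi$ decreases from $\theta$ to $\theta'$. By Lemma 5, this needs rate at most $(\theta-\theta')/(1-\theta)$.
2. Follow $P_{h-2}^\pm K_\xi K_{\theta'}$ as $\xi$ decreases from $\theta$ to $0$. By Lemmas 6 and 9, this path has flows of congestion at most $G(d,\theta')/(1-\theta)$. So it needs rate at most $\theta G(d,\theta')/(1-\theta)$.

The final law $P_{h-2}^\pm K_0K_{\theta'}$ does not depend on the sign, because $K_0$ outputs uniform spins. Lemma 7 completes the proof. ∎

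## 4. Inference

### 4.1 One stable bit suffices

**Lemma 12.** Let $\Phi_h:\{\pm1\}^{L_h}\to\{\pm1\}$ be odd functions with $\mathbb E[\sigma_0\Phi_h(\sigma_h)]\ge m>0$ for all $h$. Let $g_{s,t}$ be the probability that, at rate $\rho_t$, some permitted corruption changes the value of $\Phi_{t-s}$. Suppose $g_{s,t}\to0$ as $t\to\infty$, for each fixed $s$. Then $v_\infty>0$, and the model is inferable at rate $\rho_t$.

*Proof.* First, $m\le\mathbb E[M_h\Phi_h(\sigma_h)]\le\sqrt{v_h}$, so $v_\infty\ge m^2$.

For $v\in L_s$, let $Z_v$ be $\Phi_{t-s}$ applied to the uncorrupted leaves below $v$. Since $\Phi_{t-s}$ is odd, the $Z_v$ are the spins of level $s$ multiplied by independent signs with a common mean of at least $m$. Let $N(Z)=\mathbb E[\sigma_0\mid Z]$. Adding noise can only decrease the second moment of a posterior mean, so $\mathbb EN(Z)^2\ge v_s(m)$.

As $Z$ is a function of $\sigma_t$, we have $N(Z)=\mathbb E[M_t\mid Z]$. Thus
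$$\mathbb E(M_t-N(Z))^2=v_t-\mathbb EN(Z)^2\le v_s-v_s(m).$$
The estimator $f_t$ applies $\Phi_{t-s}$ to the observed leaves below each $v\in L_s$, and then applies $N$. Except with probability $d^sg_{s,t}$, no permitted corruption changes any of these $d^s$ bits. Hence
$$\mathbb E\max_Y|f_t(Y)-M_t|\le2d^sg_{s,t}+\sqrt{v_s-v_s(m)}.$$
By the Fact, this tends to $0$ if $s=s(t)\to\infty$ slowly enough. ∎

### 4.2 Recursive majority against both extreme adversaries

Let $d\ge3$, and let $D$ be the largest odd integer at most $d$. Let $\Phi_h$ be recursive majority, using the first $D$ children of each vertex.

Let $\varphi(x)$ be the mean of the majority of $D$ independent signs of mean $x$. This function is odd and $\varphi(1)=1$. Its derivative is the expected number of pivotal inputs:
$$\varphi'(x)=c_D(1-x^2)^{(D-1)/2},\qquad 
c_D=\frac D{2^{D-1}}\binom{D-1}{(D-1)/2}=\sqrt{\frac{2d}\pi}\,\big(1+O(1/d)\big). \tag{4}$$
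So $\varphi$ is increasing and strictly concave on $[0,1]$. For $0<x<1$,
$$1-\varphi(x)\le\int_x^1\frac\xi x\,\varphi'(\xi)\,d\xi=\frac{(1-x^2)\varphi'(x)}{(D+1)x}\le\frac{\varphi'(x)}{d\cdot x}. \tag{5}$$

At each vertex, let $Z^-\le Z^+$ be the values of recursive majority when all leaves in $R$ are set to $-1$ and to $+1$, respectively. By monotonicity, every permitted corruption gives a value between them.

By symmetry, at height $h$ there are numbers $m_h,g_h$ such that
$$\mathbb E[Z^\pm\mid\text{the vertex has spin }z]=z\,m_h\pm g_h .$$
Here $g_h=\mathbb P(Z^-\ne Z^+)$ is exactly the probability that the adversary can change $\Phi_h$. At the leaves, $m_0=1-\rho$ and $g_0=\rho$. Given the spin of a vertex, the pairs $(Z^-,Z^+)$ at its children are independent. Therefore
$$m_{h+1}\pm g_{h+1}=\varphi(\theta m_h\pm g_h). \tag{6}$$

**Lemma 13.** Let $x\in(0,1)$ and $\kappa=\varphi'(x)$. Consider the recursion (6) with $m_0\ge\varphi(x)-\rho$ and $0\le g_0\le\rho$. If
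$$\theta\varphi(x)-(1+\theta)\,\rho\,\max\{1,\kappa^t\}\ge x, \tag{7}$$
then $m_h\ge\varphi(x)$ and $g_h\le\rho\kappa^h$ for $1\le h\le t$.

*Proof.* Let $h<t$, and suppose $m_h\ge\varphi(x)-\rho$ and $g_h\le\rho\kappa^h$. By (7), both numbers $\theta m_h\pm g_h$ are at least $x$. They are means of signs, so they are at most $1$. On $[x,1]$ we have $\varphi\ge\varphi(x)$ and $0\le\varphi'\le\kappa$. Taking the half-sum and half-difference in (6) gives $m_{h+1}\ge\varphi(x)$ and $g_{h+1}\le\kappa g_h$. The claim follows by induction. ∎

**Proposition 14.** Let $x\in(0,1)$ and $\kappa=\varphi'(x)$. Suppose $\rho_t\kappa^t\to0$, and (7) holds with $\rho=\rho_t$ for all large $t$. Then $v_\infty>0$, and the model is inferable at rate $\rho_t$.

*Proof.* Lemma 13 with $\rho=0$ gives $\mathbb E[\sigma_0\Phi_h(\sigma_h)]\ge\varphi(x)$ for all $h$. With $\rho=\rho_t$, it gives $g_{s,t}\le\rho_t\kappa^{t-s}\to0$. Apply Lemma 12. ∎

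The resulting estimator is recursive majority followed by BP on the top $s$ levels. It uses $O(d^t)$ arithmetic operations.

Let $x_*\in(0,1)$ be the unique solution of $\varphi'(x_*)=1$, and put
$$\theta_{\rm maj}(d)=x_*/\varphi(x_*).$$
By strict concavity, $\theta_{\rm maj}(d)<1$. If $\theta>\theta_{\rm maj}(d)$, choose $x$ slightly above $x_*$ with $\theta\varphi(x)>x$. Then $\kappa<1$, and (7) holds for a small constant $\rho>0$. So $\theta$ is robust, and
$$\theta_+(d)\le\theta_{\rm maj}(d)<1\qquad(d\ge3). \tag{8}$$

### 4.3 The binary tree

Let $d=2$, $\theta\ge0.98$ and $\rho\le0.1$. For even $h$, define $\Phi_h$ recursively as the majority over three fixed grandchildren of each vertex. Define $Z^\pm$ and $g_h$ as before. Let $\varepsilon_h$ be the probability that $Z^-$ and $Z^+$ are not both equal to the spin of their vertex. By symmetry, neither probability depends on that spin, and $\varepsilon_0=g_0=\rho$.

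Five edges join a vertex to the three grandchildren. So all three share its spin, except with probability at most $5(1-\theta)/2\le0.05$. If $Z^-\ne Z^+$ at the vertex, then $Z^-\ne Z^+$ at one of the three, and the other two do not both have $Z^-=Z^+$ equal to the vertex's spin. Therefore
$$\varepsilon_{h+2}\le0.05+3\varepsilon_h^2,\qquad g_{h+2}\le3g_h\,(0.05+2\varepsilon_h).$$
By induction, $\varepsilon_h\le0.1$ and $g_{h+2}\le\frac34g_h$. For odd $h$, apply $\Phi_{h-1}$ below the first child. Lemma 12 applies with $m=0.8\,\theta$, so
$$\theta_+(2)\le0.98. \tag{9}$$

## 5. Proofs of Theorems 1–3

**Proof of Theorem 1.** Every $\theta\le d^{-1/2}$ is fragile, because $v_\infty=0$. By Lemma 10 and Proposition 8, so is every $\theta$ in a neighbourhood of $d^{-1/2}$. The upper bound is (8) and (9). ∎

**Proof of Theorem 2.** By Lemma 9 and Proposition 8, $\theta$ is fragile whenever $G(d,\theta)<1$. Since $G$ increases with $\theta$, (3) gives
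$$d\,\theta_-(d)^2\ge\ln(2d/\pi)-O(d^{-1/2}).$$
By (4), $d\,x_*^2=\ln(2d/\pi)+O((\ln d)^2/d)$. By (5), $1-\varphi(x_*)=O((d\ln d)^{-1/2})$. So (8) gives
$$d\,\theta_+(d)^2\le\frac{d\,x_*^2}{\varphi(x_*)^2}=\ln\frac{2d}\pi+O\!\left(\sqrt{\frac{\ln d}d}\right).$$
Since $\theta_-(d)\le\theta_+(d)$, the theorem follows. ∎

**Proof of Theorem 3.** For fixed $u>0$ and $d\to\infty$, (3), (4) and (5) give
$$G(d,u\ell)\le d^{(u^2-1)/2+o(1)},\qquad\varphi'(u\ell)=d^{(1-u^2)/2+o(1)},\qquad\varphi(u\ell)\to1 .$$

*Part 1, $b<a-1$.* Choose $1<u<a-b$ and put $x=u\ell$. For large $d$ we have $\kappa<1$, and the left side of (7) is $(a-b+o(1))\ell>x$. Apply Proposition 14.

*Part 1, $b>a-1$.* Choose $\max\{0,a-b\}<u<1$ and put $\theta'=u\ell$. Then $G(d,\theta')\to0$. The rate required by Proposition 11 is $(a-u+o(1))\ell<b\ell$.

*Part 2, $b>(1-a^2)/2$.* Choose $0<u<a$ with $(1-u^2)/2<b$, and put $x=u\ell$. For large $d$ we have $\theta\varphi(x)>x$ and $\kappa<d^b$. Thus $\rho_t\max\{1,\kappa^t\}\to0$, and Proposition 14 applies.

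*Part 2, $b<(1-a^2)/2$.* For large $d$ we have $\Gamma_1\le G(d,\theta)<d^{-b}$. Apply Proposition 8 with $\gamma=G(d,\theta)$. ∎

## 6. Belief propagation: proof of Theorem 4

Write $x^1,\dots,x^d$ for the parts of $x$ below the $d$ children of the root. The BP recursion is
$$M_{t+1}(x)=\tanh\sum_{j=1}^d\operatorname{artanh}\big(\theta M_t(x^j)\big).$$
So $M_t(\cdot)$ is strictly increasing in each coordinate. Since $Y\ge\sigma_t$ coordinatewise,
$$\Delta_t:=\mathbb E|M_t(Y)-M_t|=\mathbb E[M_t(Y)-M_t]>0 .$$

**A recursion for the error.** Consider the tree of depth $t+1$. Let $\delta_j\ge0$ be the increase of $M_t$ on the $j$-th subtree caused by the corruption, so $\mathbb E\delta_j=\Delta_t$. Let $H_j\le H_j'$ be the $j$-th summand of the BP recursion before and after corruption. Both lie in $[-\beta,\beta]$, and
$$\theta\delta_j\le H_j'-H_j\le\frac{\theta\delta_j}{1-\theta^2}.$$
Put $S_j=\sum_{i\ne j}H_i$ and $S_j'=\sum_{i<j}H_i'+\sum_{i>j}H_i$. Change the summands one at a time, and use $\cosh(S+w)\le e^{|w|}\cosh S$. This gives
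$$M_{t+1}(Y)-M_{t+1}=\sum_j\big[\tanh(S_j'+H_j')-\tanh(S_j'+H_j)\big]\ge\theta e^{-2\beta}\sum_j\delta_j\operatorname{sech}^2S_j' .$$
Given $\sigma_0$, the variables $\delta_j$ and $S_j'$ are independent. The function $\operatorname{sech}^2$ is even and 1-Lipschitz, and $\mathbb E[\delta_i\mid\sigma_0]\le2\Delta_t$. Hence, with $C=2d\theta/(1-\theta^2)$,
$$\mathbb E[\operatorname{sech}^2S_j'\mid\sigma_0]\ge\mathbb E[\operatorname{sech}^2S_j\mid\sigma_0]-C\Delta_t=\mathbb E\operatorname{sech}^2S_j-C\Delta_t .$$
Now $\mathbb E\operatorname{sech}^2S_j=1-\mathbb E\tanh^2S_j$ is the minimum mean squared error for estimating $\sigma_0$ from the leaves of $d-1$ subtrees. It is at least the error $\mathcal V$ obtained when the spins of those $d-1$ children are revealed. Therefore
$$\Delta_{t+1}\ge d\,\theta\, e^{-2\beta}\,(\mathcal V-C\Delta_t)\,\Delta_t. \tag{10}$$

**Estimating $\mathcal V$.** Let $S$ be the sum of the spins of $d-1$ children, so that $\mathcal V=\mathbb E\operatorname{sech}^2(\beta S)$. Relative to independent fair signs, these spins have density $(1-\theta^2)^{(d-1)/2}\cosh(\beta S)$. Writing $\mathbb E_0$ for expectation under fair signs,
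$$\mathcal V=(1-\theta^2)^{(d-1)/2}\,\mathbb E_0\operatorname{sech}(\beta S).$$
As $d\to\infty$, we have $\beta\sim\theta\to0$ and $1/\beta=o(\sqrt d)$. Fix $K>0$. By Stirling's formula, each value of $S$ of the right parity with $|S|\le K/\beta$ has probability $(1+o(1))\sqrt{2/(\pi d)}$ under fair signs, uniformly.

Summing over these values gives a Riemann sum of mesh $2\beta$ for $\int_{-K}^K\operatorname{sech}$. This integral tends to $\pi$ as $K\to\infty$. Consequently
$$d\,\theta\, e^{-2\beta}\,\mathcal V\ge(1-o(1))\,d\,\theta\,e^{-d\theta^2/2}\sqrt{\frac2{\pi d}}\cdot\frac\pi{2\beta}=(1-o(1))\sqrt{\frac\pi2}\,e^{-c/2}.$$
For large $d$ this exceeds $1$, because $c<\ln(\pi/2)$.

By (10), there is then $\eta>0$, depending only on $d$ and $\theta$, such that $\Delta_t\le\eta$ implies $\Delta_{t+1}\ge(1+\eta)\Delta_t$. A positive sequence with this property cannot stay below $\eta$ from some point on. ∎

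## 7. The spread adversary

A **$(B,k)$-spread adversary** sees the leaves and flips at most $B$ of them, of its own choice, below each vertex of height $k$. Hopkins and Li [HL] showed that if $d\theta^2>C\log\frac d{1-\theta}$, then for every $B$ there is a $k$ for which inference is possible. Our bounds carry over to this adversary, so its threshold is also $d\theta^2=\ln(2d/\pi)+o(1)$.

**Corollary 15.**

1. If $\Gamma_L<1$ for some $L$, then there is $B$ such that, for every $k$, a $(B,k)$-spread adversary erases the root. This applies when $G(d,\theta)<1$, and near $\theta=d^{-1/2}$ for every $d\ge2$.
2. If $d\ge3$ and $\theta>\theta_{\rm maj}(d)$, then for every $B$ there is $k$ such that the model is inferable against $(B,k)$-spread adversaries.

*Proof.* (1) Choose $\Gamma_L^{1/L}<\zeta<1$, and then $B$ with $d\,\zeta^{B+1}<1$. The adversary privately samples $R$ at rate $\zeta^t$. The probability that some height-$k$ subtree contains more than $B$ points of $R$ is at most $d^t(d^k\zeta^t)^{B+1}$, which tends to $0$. In that event the adversary does nothing. Otherwise it runs the adversary of Proposition 8.

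(2) As in the proof of (8), fix $x$ and $\rho>0$ such that $\kappa<1$ and (7) holds. Let $g$ be the probability that some set of at most $B$ flips changes $\Phi_k$. A random set of rate $\rho$ contains any given such set with probability at least $\rho^B$. So Lemma 13 gives $g\rho^B\le\rho\kappa^k$. Choose $k$ large enough that $g\le\rho$.

At height $k$, let $Z^-$ and $Z^+$ now be the minimum and maximum of $\Phi_k$ over the permitted flips. Their average equals the uncorrupted value, except on an event of probability $g$, where it is $0$. Thus their parameters satisfy $m_0\ge\varphi(x)-\rho$ and $g_0=g\le\rho$.

The budgets of different height-$k$ subtrees are separate, so (6) holds from height $k$ upward. Lemma 13 shows that the probability of being able to change $\Phi_{k+h}$ is at most $\rho\kappa^h$. The proof of Lemma 12 now applies unchanged. ∎

## 8. What remains open

For fixed $d$, we have not shown that $\theta_-(d)=\theta_+(d)$. Theorem 2 bounds the gap between them by $O(\sqrt{(\ln d)/d})$ on the scale of $d\theta^2$. We also make no claim that the erasing adversaries are computationally efficient.

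## References

[ADHR] A. Andoni, C. Daskalakis, A. Hassidim, S. Roch. Global alignment of molecular sequences via ancestral state reconstruction. arXiv, December 2009; *Stochastic Process. Appl.* 122 (2012).

[BRZ] P. Bleher, J. Ruiz, V. Zagrebnov. On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. *J. Stat. Phys.* 79 (1995).

[EKPS] W. Evans, C. Kenyon, Y. Peres, L. Schulman. Broadcasting on trees and the Ising model. *Ann. Appl. Probab.* 10 (2000).

[HHMRS] S. Hopkins, Y. Hua, S. Mohanty, A. Rajaraman, D. Steurer. Optimal robust community detection. arXiv:2611.25157.

[HL] S. Hopkins, A. Li. Adversarially-robust inference on trees via belief propagation. *COLT 2024*, PMLR 247, 2389–2417. arXiv:2404.00768.

[JM] S. Janson, E. Mossel. Robust reconstruction on trees is determined by the second eigenvalue. *Ann. Probab.* 32 (2004).

[KS] H. Kesten, B. Stigum. Additional limit theorems for indecomposable multidimensional Galton–Watson processes. *Ann. Math. Statist.* 37 (1966).

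[Lee] H. Lee. Robust reconstruction on trees with a growing alphabet. arXiv:2609.33263.

[Maa] J. Maas. Gradient flows of the entropy for finite Markov chains. *J. Funct. Anal.* 261 (2011).

[MNS] E. Mossel, J. Neeman, A. Sly. Belief propagation, robust reconstruction and optimal recovery of block models. *Ann. Appl. Probab.* 26 (2016).

[Mos] E. Mossel. Recursive reconstruction on periodic trees. *Random Structures Algorithms* 13 (1998).

[MPW] A. Moitra, A. Perry, A. Wein. How robust are reconstruction thresholds for community detection? *STOC 2016*.

[Sin] A. Sinclair. Improved bounds for mixing rates of Markov chains and multicommodity flow. *Combin. Probab. Comput.* 1 (1992).

[YP] Q. Yu, Y. Polyanskiy. Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations. *IEEE Trans. Inform. Theory* 70 (2024). arXiv:2211.15242.
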